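\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\aest}{\mathbf{A}}
\newcommand{\best}{\mathbf{B}}
\newcommand{\cest}{\mathbf{C}}
\newcommand{\pest}{\mathbf{P}}
\newcommand{\sest}{\mathbf{S}}
\newcommand{\xest}{\mathbf{X}}
\newcommand{\csp}{\operatorname{CSP}}
\newcommand{\pcsp}{\operatorname{PCSP}}
\newcommand{\sat}{\operatorname{SAT}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imply}[2]{{\bf (#1)$\rightarrow$(#2)}}

\begin{document}

\title{Logarithmic Space With and Without Bounded Path Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded path duality is sufficient for a constraint satisfaction problem to be in NL, and Dalmau asked whether it is also necessary. For ordinary templates a proof of necessity would separate NL from P. In this paper we settle the question for promise problems and for monotone algorithms.

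For promise problems the condition is not necessary. If some assignment makes more than half of the literals true in every clause of a $w$-CNF formula, we find a satisfying assignment in deterministic logarithmic space. Yet for three literals out of five, no Datalog program solves even the decision problem. Our algorithm solves, to any constant accuracy, every system of linear inequalities over a box with a bounded number of bounded terms per inequality.

For monotone algorithms the condition is necessary. A template, ordinary or promise, has $(j,k)$-path duality if and only if its problem is solved by monotone nondeterministic branching programs with $O(n^j)$ nodes and $O(n^k)$ arcs.
\end{abstract}

\section{Introduction}

In a constraint satisfaction problem one looks for values for a set of variables that meet a list of local constraints. Once the allowed kinds of constraint are fixed, the problem takes the form $\csp(\best)$: decide whether a given finite structure has a homomorphism to a fixed structure $\best$, called the template~\cite{FV}. A large part of the theory tries to explain low complexity by a structural property of the template. This paper concerns such explanations for the classes L and NL.

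Dalmau~\cite{D02,D05} found one that covered all the problems then known to be in NL. A template has \emph{bounded path duality} if every unsatisfiable instance receives a homomorphism from an unsatisfiable instance of bounded pathwidth. He proved that this is the same as definability in linear Datalog, and asked whether some template without the property has its problem in NL. The conjecture that none does is still listed as open~\cite{Bod}. Egri, Larose and Tesson~\cite{ELT} made the parallel conjecture for L and symmetric Datalog.

Work on these conjectures has mostly been algebraic. Majority and near-unanimity polymorphisms imply bounded path duality~\cite{DK,BKW}, Larose and Tesson~\cite{LT} gave necessary conditions, and Kazda~\cite{Kaz} related the linear and the symmetric case. A full proof of Dalmau's conjecture would separate NL from P, because Horn satisfiability is not definable in linear Datalog~\cite{AC}. Egri~\cite{Egri} therefore restricted the algorithm, and proved the conjecture for branching programs that are both monotone and read-once.

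The question makes equal sense for \emph{promise} problems~\cite{AGH,BBKO}. Here every constraint comes in a strong and a weak form. We are promised that the strong forms can be satisfied and need only satisfy the weak ones. Consider, for instance, formulas made of clauses such as
$$x_1\vee\neg x_2\vee x_3\vee x_4\vee\neg x_5,$$
with the promise that some assignment makes three literals true in every clause. Austrin, Guruswami and H{\aa}stad~\cite{AGH} showed that a satisfying assignment can be found in polynomial time when at least half of the literals of each clause are promised, and that the problem is NP-hard otherwise. Local reasoning is of no use in our example: whatever values two variables of a clause have received, the other three can still fulfil the promise. Atserias and Dalmau~\cite{AD} showed that flexibility of this kind defeats every Datalog program.

Our first main result is that this problem is nevertheless in L (Theorem~\ref{the:main}). The same holds whenever more than half of the literals are promised, and that threshold is exact unless $\mathrm{L}=\mathrm{NL}$. So both conjectures fail for promise templates, already on a two-element domain, and they fail even if linear Datalog is replaced by all of Datalog. As far as we know, this is the first finite template whose problem is shown to be in NL without having bounded path duality. For ordinary templates, in contrast, every problem outside Datalog is hard for a modular counting class $\mathrm{Mod}_p\mathrm{L}$~\cite{LT,BK}.

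The example rests on a general algorithm (Theorem~\ref{the:lp}), which solves linear programs with short rows to constant accuracy in logarithmic space. The multiplicative weights method~\cite{PST,AHK} handles such programs in logarithmically many rounds, and it underlies the parallel algorithms of~\cite{LN,Young}. A direct simulation of these rounds takes space $O(\log^2 n)$. We spend only a constant number of bits per round. To do so we represent weights by numbers of copies and connect the copies by expanders, which we rebuild in every round with the zig-zag product~\cite{RVW}, as Reingold~\cite{Rei} does. The main new ingredient is a delayed correction of the sampling errors that this causes.

Our second main result is that every such counterexample must use negation (Theorem~\ref{the:mono}). A template has bounded path duality if and only if its problem has polynomial-size monotone nondeterministic branching programs, that is, lies in nonuniform monotone NL~\cite{GS}. This removes the read-once restriction from Egri's theorem and extends it to promise templates. The two parameters of path duality turn out to be exactly the exponents of the number of nodes and the number of arcs. The corresponding statement holds for symmetric Datalog, and the qualitative conclusion survives $n^{1-\eps}$ negative queries.

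Superpolynomial monotone lower bounds were known for particular problems~\cite{RM,Pot,GKRS}, and Cavalar and Oliveira~\cite{CO} classified the monotone circuit size and depth of Boolean CSPs. Our test inputs, and the removal of a few of them to make the rest well behaved, come from the lifting theorems of~\cite{RM,GGKS,LMMPZ}. The use of sunflowers goes back to Razborov~\cite{Raz}.

We do not settle Dalmau's conjecture for ordinary templates and unrestricted algorithms.

\section{Basic Definitions}

We follow the terminology of~\cite{D05} and write $[n]$ for $\{1,\dots,n\}$. Structures are finite and relational, with nonempty universes and relations of positive arity. The universe of $\aest$ is $A$, and $\aest_{|J}$ is the substructure induced on $J\subseteq A$, where $J=\emptyset$ is allowed. We write $\aest\to\best$ if there is a homomorphism from $\aest$ to $\best$.

A \emph{path-decomposition} of $\pest$ is a sequence $S_1,\dots,S_L$ of subsets of $P$ such that every tuple of $\pest$ lies within some $S_i$, and the sets containing any given element are consecutive. We say that $\pest$ has \emph{pathwidth at most $(j,k)$} if it has a path-decomposition with $|S_i\cap S_{i+1}|\le j$ and $|S_i|\le k$ throughout.

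A \emph{promise template} is a pair $(\best,\cest)$ with $\best\to\cest$. The problem $\pcsp(\best,\cest)$ is to tell the structures that map to $\best$ from those that do not map to $\cest$. A program \emph{solves} it if it accepts every $\aest$ with $\aest\not\to\cest$ and no $\aest$ with $\aest\to\best$. The \emph{search version} asks for a homomorphism to $\cest$, given a structure that maps to $\best$. Ordinary templates are those with $\best=\cest$.

\begin{definition}
The template $(\best,\cest)$ has \emph{$(j,k)$-path duality} if for every $\aest\not\to\cest$ there is a structure $\pest$ of pathwidth at most $(j,k)$ with $\pest\to\aest$ and $\pest\not\to\best$. It has \emph{bounded path duality} if this holds for some $j\le k$.
\end{definition}

A Datalog program is \emph{linear} if the body of each rule has at most one intensional (IDB) atom. It is a linear \emph{$(j,k)$-Datalog} program if, in addition, each rule has at most $k$ variables, at most $j$ of them in the head. Variables range over the whole universe. A linear program is \emph{symmetric} if it is closed under exchanging the head of a rule with the IDB atom of its body. Programs accept a structure by deriving their goal, and the class of accepted structures is closed under homomorphisms.

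\begin{example}[Promise satisfiability]
Let $1\le g\le w$, and take one $w$-ary symbol $R_s$ for each $s\in\{0,1\}^w$. Let $\sest_{g,w}$ be the structure on $\{0,1\}$ in which $R_s$ consists of the tuples that agree with $s$ in at least $g$ places. A structure over this vocabulary is a $w$-CNF formula, and it maps to $\sest_{g,w}$ exactly when some assignment makes $g$ literals true in every clause. We denote $\pcsp(\sest_{g,w},\sest_{1,w})$ by $\sat(g,w)$.
\end{example}

\section{Pebble Games}

A \emph{winning strategy for the existential $k$-pebble game} on $\aest$ and $\best$ is a nonempty family of partial homomorphisms from $\aest$ to $\best$, with domains of size at most $k$, that has two properties. It is closed under restrictions, and every member with a domain of size less than $k$ extends, within the family, to any further element.

Suppose that such a strategy exists. Then every Datalog program with at most $k$ variables per rule that accepts $\aest$ also accepts $\best$~\cite{KV}. Also, every structure of pathwidth at most $(k,k)$ that maps to $\aest$ maps to $\best$~\cite{DKV}.

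The next proposition belongs to the circle of results in~\cite{AD}. We include a short proof, based on the argument of Ben-Sasson and Wigderson~\cite{BW}.

\begin{proposition}\label{pro:width}
If $g\le w-2$, then no Datalog program solves $\sat(g,w)$, and its template does not have bounded path duality.
\end{proposition}

\begin{proof}
Fix $k$. By the sparse incomparability lemma~\cite{FV}, for any structure that does not map to $\sest_{1,w}$ there are structures of arbitrarily large girth that do not map to $\sest_{1,w}$ either. So there is an unsatisfiable formula $\aest$ in which each clause has $w$ different variables and any $2k$ or fewer clauses span a forest in the incidence graph. It suffices to give a winning strategy on $\aest$ and $\sest_{g,w}$.

For a partial assignment $\alpha$, let $\mu(\alpha)$ be the least size of a set $F$ of clauses such that no extension of $\alpha$ makes $g$ literals true in each clause of $F$. Suppose that $\mu(\alpha)=t\le 2k$, and let $F$ witness this. Since $F$ spans a forest, it has at least $(w-1)t+1$ variables. These have $wt$ occurrences in all, so at least $(w-2)t+2$ of them occur only once in $F$.

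No clause of $F$ contains $g$ such variables outside $\dom(\alpha)$. Otherwise we could deal with the other clauses by minimality, and then use these variables for the remaining one. Thus $(w-2)t+2\le(w-3)t+|\dom(\alpha)|$, and we have shown that
\begin{equation}\label{eq:gap}
\mu(\alpha)\le 2k\quad\text{implies}\quad \mu(\alpha)\le|\dom(\alpha)|-2 .
\end{equation}

Consider the family of all $\alpha$ with $|\dom(\alpha)|\le k$ and $\mu(\alpha)>2k$. It consists of partial homomorphisms and is closed under restrictions. By~(\ref{eq:gap}) it contains the empty assignment. Let $|\dom(\alpha)|<k$, and let $\alpha_0,\alpha_1$ be the two extensions of $\alpha$ to a new variable. If neither is in the family, then~(\ref{eq:gap}) gives $\mu(\alpha)\le\mu(\alpha_0)+\mu(\alpha_1)<2k$, so $\alpha$ is not in it either.
\end{proof}

\section{Linear Inequalities in Logarithmic Space}

Fix an integer $r\ge1$ and a finite set $Q$ of rationals in $[-1,1]$. An \emph{$(r,Q)$-system} has a set $V$ of variables and a set $E$ of inequalities, where the inequality $e\in E$ reads
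$$\frac1r\sum_{i=1}^r\sigma(e,i)\,x_{v(e,i)}\ \ge\ \beta(e),\qquad \sigma(e,i),\beta(e)\in Q,\quad v(e,i)\in V .$$
There is no bound on the number of occurrences of a variable. The \emph{loss} of $e$ at a point $x\in[-1,1]^V$ is the right side minus the left side. It is an affine function of $x$ with values in $[-2,2]$. The system is \emph{feasible} if at some point of $[-1,1]^V$ no loss is positive.

\begin{theorem}\label{the:lp}
For all $r$, $Q$ and $\gamma>0$ there is a deterministic logarithmic-space algorithm that, given an $(r,Q)$-system, either reports correctly that it is not feasible, or outputs a point of $[-1,1]^V$ at which every loss is at most $\gamma$. The coordinates of the point come from a fixed finite set.
\end{theorem}

The proof takes the rest of this section, and we begin with its idea. We maintain a population of copies of the inequalities. In each round every variable leans towards the side on which most of its occurrences lie, and copies with a large loss multiply faster than the others. The average of the points obtained in $O(\log n)$ rounds will be our answer.

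A copy cannot afford to count all the occurrences of a variable, since it would need $\log n$ bits in each round to keep its place. Instead it polls its neighbours in an expander, from which it can return with $O(1)$ bits. Such a poll misleads a small constant fraction of the population, and that fraction might contain every copy of a crucial inequality. Therefore old polls are repeated in later rounds at growing radius. A poll that is $u$ rounds old can be repeated at radius $O(u)$ at no extra cost in space. Copies that discover a discrepancy are compensated with extra children.

\subsection{Expanders and constants}

A $d$-regular graph on a set $O$ is given by a \emph{rotation map}, that is, an involution of $O\times[d]$. If it sends $(o,y)$ to $(o',y')$, then the edge labelled $y$ at $o$ leads to $o'$, and the label $y'$ leads back. The matrix of the random walk is symmetric, and we write $\lambda$ for its norm on the functions orthogonal to the constants. The $h$th power of the graph has a rotation map that follows $h$ labels and returns the $h$ backward labels in reverse order.

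We use a standard fact. There is a power of two $d_0>1$ such that for every $m\ge 1$ there is a $d_0$-regular graph $H_m$ on $[m]$ with $\lambda\le1/10$, whose rotation map is computable in space $O(\log m)$. For example, take the $8$-regular Margulis--Gabber--Galil expander on $\lceil\sqrt m\rceil^2$ vertices~\cite{HLW}, merge disjoint pairs of vertices until $m$ remain, add loops up to degree $32$, and take a constant power.

We choose constants in the following order.
\begin{itemize}
\item $N\ge8$ is a power of two, and $\eps=1/N$ satisfies $44\eps\le\gamma$.
\item $d=d_0^2$, and $h\ge8$ is an even number such that $N^2$ divides $D=d^h$. Note that $(4/5)^h\le1/5$.
\item $K$ is so large that, with $\kappa=(4/5)^K$, the number $\delta=16\kappa^2/\eps^4$ is at most $(4D)^{-N}$. In particular, $\kappa\le\eps^2$ and $\delta\le\eps/64$.
\end{itemize}
We may assume that $E$ is nonempty and that every variable occurs in the system. The number of rounds is $T=N^2\lceil\log_2(|E|+1)\rceil$, so that $\ln|E|\le\eps^2T$ and $|E|\le2^T$.

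\subsection{The populations}

We shall define sets $P_0,\dots,P_T$ of \emph{particles}. We start with $P_0=E$. Each $p\in P_t$ is assigned a number $m(p)$ between $D$ and $2D$, and its \emph{children} $(p,a)$, $a\in[m(p)]$, make up $P_{t+1}$. A particle is a copy of its ancestor in $E$, from which it inherits $v$, $\sigma$ and $\beta$.

The set of \emph{occurrences} at level $t$ is $O_t=P_t\times[r]$. The \emph{cloud} of a variable $v$ consists of the occurrences $o\in O_t$ with $v(o)=v$. For $o=(p,i)$ we put $m(o)=m(p)$. We identify $O_{t+1}$ with the set of pairs $(o,a)$ with $o\in O_t$ and $a\in[m(o)]$, and call $\{o\}\times[m(o)]$ the \emph{fibre} of $o$.

Along with $P_t$ we define a $d$-regular graph $G_t$ on $O_t$ whose edges stay within clouds. In $G_0$, a cloud of size $m$ carries the square of $H_m$, with the occurrences numbered in input order.

Given $G_t$, let $\rho$ be the involution of $O_{t+1}$ that acts on the pairs $(o,a)$ with $a\le D$ as the rotation map of $G_t^h$, and fixes all other pairs. Place $H_{m(o)}$ on the fibre of $o$. The edge of $G_{t+1}$ with label $(y,z)\in[d_0]^2$ takes the step $y$ inside the current fibre, applies $\rho$, and takes the step $z$ inside the new fibre. Its backward label is $(z',y')$, where $y'$ and $z'$ are the backward labels of the two steps. This is a zig-zag product with fibres of unequal sizes.

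\begin{claim}\label{cl:expander}
However the numbers $m(p)\in[D,2D]$ are chosen, $G_t$ has $\lambda\le4/5$ on every cloud.
\end{claim}

\begin{proof}
This is true for $t=0$. Assume it for $t$, fix a variable, and let $A$ be the walk matrix of $G_t$ on its cloud. On the cloud at level $t+1$, let $H$ be the walk inside the fibres and let $\Pi$ be the operator that averages over fibres. The walk matrix of $G_{t+1}$ is $H\rho H$. Since $\|H-\Pi\|\le1/10$, it differs from $\Pi\rho\Pi$ by at most $1/5$ in norm.

It remains to show that $0\le\langle f,\rho f\rangle\le\frac35\|f\|^2$ for every $f$ that is constant on fibres and orthogonal to the constants. View $f$ as a function of $o$, so that $\|f\|^2=\sum_om(o)f(o)^2$ and $\sum_om(o)f(o)=0$. We have
$$\langle f,\rho f\rangle=D\sum_of(o)(A^hf)(o)+\sum_o(m(o)-D)f(o)^2,$$
which is nonnegative because $h$ is even. Let $\bar f$ be the unweighted mean of the values $f(o)$. Then
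\begin{align*}
\|f\|^2-\langle f,\rho f\rangle&=D\sum_of(o)(f-A^hf)(o)\ \ge\ \tfrac45D\sum_o(f(o)-\bar f)^2\\
&\ge\tfrac25\sum_om(o)(f(o)-\bar f)^2\ \ge\ \tfrac25\|f\|^2 .\qedhere
\end{align*}
\end{proof}

We now describe how the numbers $m(p)$ are chosen. Let $b_t(v)$ be the average of $\sigma$ over the cloud of $v$ at level $t$. Put $\varphi(y)=\max(-1,\min(1,y/\eps))$, and let $x^t\in[-1,1]^V$ be the point with $x^t_v=\varphi(b_t(v))$. For a particle $p$, let $\ell_t(p)$ be the loss at $x^t$ of the inequality of which $p$ is a copy.

For $j\ge0$ and $o\in O_t$, let $b_{t,j}(o)$ be the average of $\sigma$ over the endpoints of all walks of length $K(j+1)$ in $G_t$ that start at $o$. The \emph{$j$th poll} of $p\in P_t$ is
$$\ell_{t,j}(p)=\beta(p)-\frac1r\sum_{i=1}^r\sigma(p,i)\,\varphi\bigl(b_{t,j}(p,i)\bigr).$$
The \emph{delay} of $p$ is the least $j\ge1$ such that $|\ell_{t,j}(p)-\ell_{t,j-1}(p)|>\eps2^{-j}$. If there is no such $j$, we call $p$ \emph{reliable}.

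A particle of $P_t$ is \emph{compensated} if, for some $s<t$, its ancestor in $P_s$ has a delay $j$ with $s+j\le t\le s+2j$. For $p\in P_t$, let $\hat\ell(p)$ be $\ell_{t,0}(p)$ rounded up to a multiple of $\eps$, and define
$$c(p)=\begin{cases}\hat\ell(p)+6&\text{if $p$ is compensated,}\\ \hat\ell(p)+2&\text{otherwise,}\end{cases}\qquad\quad m(p)=D\bigl(1+\eps\,c(p)\bigr).$$
As $c(p)$ is a multiple of $\eps$ in $[0,8]$, the number $m(p)$ is an integer between $D$ and $2D$. It depends only on the graphs $G_0,\dots,G_t$, so the construction is not circular.

\subsection{The average point}

\begin{claim}\label{cl:polls}
For every $t\le T$ the following hold.
\begin{itemize}
\item[(a)] The average of $|\ell_{t,0}-\ell_t|$ over $P_t$ is at most $\eps$.
\item[(b)] Every reliable $p\in P_t$ satisfies $|\ell_{t,0}(p)-\ell_t(p)|\le\eps$.
\item[(c)] At most $\delta^j|P_t|$ particles of $P_t$ have delay $j$. Every delay is at most $\eps T$.
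\item[(d)] At most $16\delta|P_t|$ particles of $P_t$ are compensated.
\end{itemize}
\end{claim}

\begin{proof}
By Claim~\ref{cl:expander}, the root mean square of $b_{t,j}(o)-b_t(v(o))$ over $O_t$ is at most $\kappa^{j+1}$. Since $\varphi$ has Lipschitz constant $1/\eps$, the Cauchy--Schwarz inequality shows that the root mean square of $\ell_{t,j}-\ell_t$ over $P_t$ is at most $\kappa^{j+1}/\eps$. This gives (a). It also shows that the polls of $p$ converge to $\ell_t(p)$, and (b) follows by summing their differences.

The root mean square of $\ell_{t,j}-\ell_{t,j-1}$ is at most $2\kappa^j/\eps$. By Chebyshev's inequality, the fraction of particles with delay $j$ is at most $(4/\eps^4)(4\kappa^2)^j\le\delta^j$. If this fraction is not zero, then
$$1\le\delta^j|P_t|\le(4D)^{-Nj}\,|E|\,(2D)^T\le(4D)^{T-Nj},$$
and so $j\le\eps T$. This proves (c).

For (d), fix $j$ and one of the at most $j+1\le2^j$ levels $s$ with $j\le t-s\le2j$. The particles of $P_s$ with delay $j$ have at most $\delta^j|P_s|(2D)^{t-s}$ descendants in $P_t$. As $|P_t|\ge D^{t-s}|P_s|$, this is at most $(4\delta)^j|P_t|$. Finally, $\sum_{j\ge1}(8\delta)^j\le16\delta$.
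\end{proof}

\begin{claim}\label{cl:upper}
If the system is feasible, then $\ln(|P_T|/D^T)\le2\eps T+5\eps^2T$.
\end{claim}

\begin{proof}
Let $x^*$ be a solution. For any point $x$, the average loss of the particles of $P_t$ at $x$ equals
$$\frac1{|P_t|}\sum_{p\in P_t}\beta(p)-\frac1{|O_t|}\sum_{o\in O_t}b_t(v(o))\,x_{v(o)} .$$
Since $y\varphi(y)\ge|y|-\eps$, we have $b_t(v)x^t_v\ge b_t(v)x^*_v-\eps$ for every $v$. Hence the average of $\ell_t$ over $P_t$ is at most $\eps$. By parts (a) and (d) of Claim~\ref{cl:polls}, the average of $c$ over $P_t$ is at most $2+3\eps+64\delta\le2+4\eps$. It follows that $|P_{t+1}|\le D|P_t|\exp(2\eps+4\eps^2)$. To finish, recall that $\ln|P_0|\le\eps^2T$.
\end{proof}

\begin{claim}\label{cl:lower}
For every $e\in E$ we have
$$\ln(|P_T|/D^T)\ \ge\ 2\eps T-37\eps^2T+\eps\sum_{t<T}\ell_t(e).$$
\end{claim}

\begin{proof}
Descend from $e$ by choosing a child uniformly at random at each level. Some lineage $e=p_0,p_1,\dots,p_T$ has probability at least $1/|P_T|$, and for this lineage $\prod_{t<T}m(p_t)\le|P_T|$. Using $\ln(1+y)\ge y-y^2/2$ and $c\le8$, we obtain
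\begin{equation}\label{eq:lineage}
\ln(|P_T|/D^T)\ \ge\ \eps\sum_{t<T}c(p_t)-32\eps^2T .
\end{equation}

Among $p_0,\dots,p_{T-1}$, let $U$ be the number of particles that are not reliable and $C$ the number that are compensated. We show that $U\le2C+2\eps T$. To each unreliable $p_s$, with delay $j$, attach the interval of levels $[s,s+2j]$. By Claim~\ref{cl:polls}(c), at most $2\eps T$ of these intervals reach level $T$, and we discard those.

From the remaining intervals, repeatedly select the one with the least left end that is not yet covered by a selected interval. The selected intervals are disjoint and cover all the remaining left ends. In each of them the last $j+1$ of the $2j+1$ levels are compensated. So at most $2C$ intervals remained, as required.

For every particle $p\in P_t$ we have $|\ell_{t,0}(p)-\ell_t(p)|\le2$, and for a reliable one this is at most $\eps$. Also, $\ell_t(p_t)=\ell_t(e)$. Therefore
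$$\sum_{t<T}c(p_t)\ \ge\ 2T+\sum_{t<T}\ell_t(e)-\eps T-2U+4C\ \ge\ 2T+\sum_{t<T}\ell_t(e)-5\eps T .$$
Substituting in~(\ref{eq:lineage}) gives the claim.
\end{proof}

Suppose that the system is feasible. By Claims~\ref{cl:upper} and~\ref{cl:lower}, $\frac1T\sum_{t<T}\ell_t(e)\le42\eps$ for every $e$. Since losses are affine, every loss at the point $\bar x=\frac1T\sum_{t<T}x^t$ is at most $42\eps$.

\subsection{The space bound}

A particle of $P_t$ is named by a string $(e,a_1,\dots,a_t)$ with $a_s\in[2D]$, and an occurrence by such a string together with $i\in[r]$. We keep a single register with fields $e,i,a_1,\dots,a_T$. It has $O(\log n)$ bits, where $n$ is the length of the input. For each level $t$ we use two procedures, which touch only the fields $e,i,a_1,\dots,a_t$.
\begin{itemize}
\item $\mathit{Move}_t(y)$ replaces the occurrence held in these fields by its neighbour in $G_t$ along the label $y$, and returns the backward label.
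\item $\mathit{Children}_t$ returns $m(p)$ for the particle $p$ held in these fields, and leaves the fields as it found them.
\end{itemize}

\begin{claim}\label{cl:space}
Both procedures can be implemented in space $O(\log n)$, for all $t\le T$.
\end{claim}

\begin{proof}
The current level is kept in one global variable, which each caller adjusts and afterwards restores. Computations that make no recursive call share one scratch area of size $O(\log n)$. We have to bound the recursion stack.

The procedure $\mathit{Move}_0$ makes no calls. It computes the size of the cloud and the rank of the occurrence in it, takes two steps in the appropriate graph $H_m$, and turns the resulting rank back into an occurrence.

The procedure $\mathit{Move}_{t+1}$ follows the definition of $G_{t+1}$. It calls $\mathit{Children}_t$ to learn the size of the fibre, and takes a step on the field $a_{t+1}$. If now $a_{t+1}\le D$, it reads this field as $h$ labels, calls $\mathit{Move}_t$ on each in turn, and overwrites the field with the backward labels in reverse order. It then calls $\mathit{Children}_t$ again and takes the second step. Its stack frame has $O(1)$ bits.

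The procedure $\mathit{Children}_t$ saves the field $i$ and runs through $u=0,1,\dots,t$. For $s=t-u$, the ancestor $p_s$ of the current particle is already in the register, as the prefix $(e,a_1,\dots,a_s)$. For $u=0$ the procedure computes $\ell_{t,0}(p_t)$. For $u\ge1$ it decides whether $p_s$ has a delay $j$ with $u/2\le j\le u$. This requires only the polls $\ell_{s,j}(p_s)$ with $j\le u$, two at a time.

To compute such a poll, it enumerates the positions $i$ and the label sequences of length $K(j+1)$. It performs each walk by calls to $\mathit{Move}_s$, storing the backward labels. It then reads $\sigma$ at the endpoint from the input, and undoes the walk. The fields $a_{s+1},\dots,a_t$ are not touched in the meantime. The label sequences, the counters, the number $u$ and the exact rational sums all take $O(u+1)$ bits. Between two values of $u$, only $O(1)$ further bits are kept.

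Let $M(t)$ and $M'(t)$ be the stack space used by $\mathit{Move}_t$ and $\mathit{Children}_t$. For some constant $C$ we have $M(0)\le C$ and
$$M(t+1)\le C+\max\{M(t),M'(t)\},\qquad M'(t)\le\max_{s\le t}\{C(t-s+1)+M(s)\}.$$
By induction, $M(t)\le C(2t+1)$ and $M'(t)\le C(2t+2)$. Since $T=O(\log n)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lp}]
Using the procedures $\mathit{Children}_s$ for $s<t$, we can enumerate $P_t$ in lexicographic order in the register. As $|P_t|$ is polynomial in $n$, we can compute $b_t(v)$ exactly in logarithmic space.

For each $v$, we round every $x_v^t$ towards zero to a multiple of $\eps$, average over $t<T$, and round again. The resulting point is within $2\eps$ of $\bar x$ in every coordinate. If the system is feasible, all its losses at this point are at most $44\eps$. The algorithm checks whether this is so, recomputing coordinates as it needs them. It outputs the point if the check succeeds, and reports infeasibility otherwise.
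\end{proof}

\section{Monotone Branching Programs}

An \emph{atom} over a set $U$ is an expression $R(u_1,\dots,u_r)$ with $u_1,\dots,u_r\in U$. A (nondeterministic) \emph{branching program} over $U$ is a directed multigraph, possibly with cycles, with two distinguished nodes $s\ne t$. Each arc is labelled by a set of atoms and negated atoms. The program accepts a structure with universe $U$ if some path from $s$ to $t$ has all its labels true in the structure.

The program is \emph{monotone} if it has no negated atoms. It is \emph{symmetric} if the reverse of every arc is present with the same label; such programs are also known as switching networks. A \emph{family} has one program over $[n]$ for every $n$, and a constant bound on the size of the labels. Families of polynomial size compute exactly the nonuniform version of NL.

\begin{theorem}\label{the:mono}
Let $0\le j\le k$, and let $(\best,\cest)$ be a promise template. The following statements are equivalent:
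\begin{enumerate}
\item $(\best,\cest)$ has $(j,k)$-path duality.
\item $\pcsp(\best,\cest)$ is solved by a linear $(j,k)$-Datalog program.
\item $\pcsp(\best,\cest)$ is solved by a family of monotone branching programs with $O(n^j)$ nodes and $O(n^k)$ arcs.
\item For some $\eps>0$, $\pcsp(\best,\cest)$ is solved by a family of monotone branching programs with $O(n^{j+1-\eps})$ nodes and $O(n^{k+1-\eps})$ arcs.
\end{enumerate}
Statements (2), (3) and (4) remain equivalent when all the programs in them are required to be symmetric.
\end{theorem}

We need two lemmas. Both use the following notion, which records a play that the Spoiler wins in the pebble-relation game of~\cite{D05}.

\begin{definition}
A \emph{$(j,k)$-trace} of $\aest$ against $\best$ consists of subsets $I_0,\dots,I_L$ of $A$ of size at most $j$, subsets $J_1,\dots,J_L$ of $A$ of size at most $k$, and sets $T_i\subseteq B^{I_i}$, such that:
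\begin{itemize}
\item[(a)] $I_0=I_L=\emptyset$, the set $T_0$ consists of the empty map, and $T_L=\emptyset$;
\item[(b)] $I_{i-1}\cup I_i\subseteq J_i$ for every $i\in[L]$;
\item[(c)] for every $i\in[L]$ and every homomorphism $z$ from $\aest_{|J_i}$ to $\best$, if $z_{|I_{i-1}}\in T_{i-1}$ then $z_{|I_i}\in T_i$.
\end{itemize}
The trace is \emph{reversible} if the implication in (c) is always an equivalence.
\end{definition}

The first lemma restates the connection between games, obstructions and canonical programs from~\cite{D05,Egri}.

\begin{lemma}\label{le:trace}
Fix $\best$ and $j\le k$.
\begin{itemize}
\item[(a)] If $\aest$ has a $(j,k)$-trace, then some structure of pathwidth at most $(j,k)$ maps to $\aest$ but not to $\best$.
\item[(b)] If $\pest$ has pathwidth at most $(j,k)$ and $\pest\not\to\best$, then $\pest$ has a $(j,k)$-trace.
\item[(c)] Some linear $(j,k)$-Datalog program accepts every structure with a $(j,k)$-trace and no structure that maps to $\best$. For reversible traces, the program can be taken to be symmetric.
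\end{itemize}
\end{lemma}

\begin{proof}
(a) Take disjoint copies of the structures $\aest_{|J_i}$, and glue the $i$th to the next along $I_i$. The result maps to $\aest$, and the copies form the required path-decomposition. By induction on $i$, a homomorphism to $\best$ would restrict to a member of $T_i$ on the $i$th copy of $I_i$. This is impossible for $i=L$.

(b) Let $J_1,\dots,J_L$ be the decomposition. Put $I_i=J_i\cap J_{i+1}$ for $0<i<L$, and $I_0=I_L=\emptyset$. Let $T_i$ consist of the restrictions to $I_i$ of the homomorphisms from $\pest_{|J_1}\cup\dots\cup\pest_{|J_i}$ to $\best$. Condition (c) holds because $J_i$ meets the earlier sets exactly in $I_{i-1}$. We have $T_L=\emptyset$ because $\pest\not\to\best$.

(c) Take one IDB for each relation over $B$ of arity at most $j$. The goal is the empty relation of arity $0$, and the nonempty relation of arity $0$ is given as a fact. Include every rule with at most $k$ variables and exactly one IDB atom in the body that is true in $\best$ when each IDB is read as its relation. A homomorphism to $\best$ sends every derived fact to a true one, so it prevents the goal from being derived. Each step of a trace is an instance of one of these rules. For the symmetric case, keep only those rules whose reverse is also true in $\best$.
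\end{proof}

For $x\in[m]^A$, the \emph{section} $\aest_x$ is the structure with universe $A\times[m]$ whose tuples are the images of the tuples of $\aest$ under $a\mapsto(a,x(a))$. It is a copy of $\aest$ together with isolated elements.

\begin{lemma}\label{le:lift}
Fix $\aest$, $\best$, integers $j\le k$, a real $\eps>0$ and a bound on the size of labels, and let $m$ be sufficiently large. Let $\Gamma$ be a monotone branching program over $A\times[m]$ with at most $m^{j+1-\eps}$ nodes and at most $m^{k+1-\eps}$ arcs. Suppose that $\Gamma$ accepts $\aest_x$ for at least half of all $x$, and rejects every structure that maps to $\best$. Then $\aest$ has a $(j,k)$-trace against $\best$. If $\Gamma$ is symmetric, the trace can be taken to be reversible.
\end{lemma}

\begin{proof}
Put $U=A\times[m]$, $N=|A|$ and $q=|B|$, and give $B^U$ the uniform measure. For $y\in B^U$, let $\xest_y$ be the structure on $U$ that contains every tuple that $y$ sends into the corresponding relation of $\best$. For a node $u$, let $Y_u$ be the set of those $y$ for which $u$ is not reachable from $s$ on input $\xest_y$. Clearly $Y_s=\emptyset$. Since $\xest_y\to\best$, we have $Y_t=B^U$.

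A \emph{pattern} is a partial map $\pi$ from $U$ to $B$ whose domain meets each set $\{a\}\times[m]$ at most once. The set of its total extensions is denoted by $[\pi]$, and has measure at least $q^{-N}$. There are $(qm+1)^N$ patterns. Let $\eta$ be $q^{-N}$ divided by the number of pairs $(u,\pi)$, so that $\ln(1/\eta)=O(\log m)$.

Start with $Z=B^U$. As long as some set $Z\cap Y_u\cap[\pi]$ is nonempty and has measure less than $\eta$, remove it from $Z$. Each pair $(u,\pi)$ is used at most once, so less than $q^{-N}$ is removed in all. In the end $Z$ meets every $[\pi]$, and every set $Z\cap Y_u\cap[\pi]$ is either empty or of measure at least $\eta$.

We say that $\pi$ \emph{forces} $u$ if $Z\cap Y_u\cap[\pi]$ is empty. This property passes to extensions of $\pi$. Let $W_u\subseteq U$ be the union of the domains of the minimal patterns that force $u$. The empty pattern forces $s$ and no pattern forces $t$, so $W_s=W_t=\emptyset$.

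We show that $|W_u|=O(\log^Nm)$. View patterns as subsets of $U\times B$. Suppose that $p\ge2$ minimal patterns forcing $u$ form a sunflower, that is, any two of them have the same intersection $\pi_0$. By minimality, $\pi_0$ does not force $u$. The petals $\pi\setminus\pi_0$ are disjoint, so every element of $U$ lies in the domains of at most $q$ of them. Hence we can select at least $p/(Nq)$ petals with pairwise disjoint domains. A member of $Z\cap Y_u\cap[\pi_0]$ extends none of them, and so
$$\eta\le(1-q^{-N})^{p/(Nq)} .$$
Thus $p=O(\log m)$. By the Erd\H{o}s--Rado lemma~\cite{ER}, a family of sets of size at most $N$ with no sunflower of more than $p$ members has $O(p^N)$ members. This gives the bound on $|W_u|$.

For an arc $f$ from $u$ to $u'$, let $W_f$ consist of $W_u\cup W_{u'}$ and the elements named in the label of $f$. Given $x\in[m]^A$, put
$$I_u=\{a:(a,x(a))\in W_u\},\qquad J_f=\{a:(a,x(a))\in W_f\}.$$
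For random $x$, the probability that $|I_u|>j$ is at most $(|W_u|/m)^{j+1}$, and the probability that $|J_f|>k$ is at most $(|W_f|/m)^{k+1}$. Summed over all nodes and arcs, these probabilities tend to $0$ as $m$ grows. So we can fix $x$ such that $\aest_x$ is accepted, every $I_u$ has at most $j$ elements, and every $J_f$ has at most $k$ elements.

For $z\in B^A$, let $\pi_z$ be the pattern that sends $(a,x(a))$ to $z(a)$. It forces $u$ exactly when it contains a minimal pattern forcing $u$, and this depends only on $z_{|I_u}$. Let $T_u\subseteq B^{I_u}$ consist of the restrictions $z_{|I_u}$ for which $\pi_z$ forces $u$.

We claim that the sets $I_u$, $J_f$ and $T_u$ along an accepting path for $\aest_x$ form a trace. Conditions (a) and (b) are immediate. For (c), let $f$ be an arc of the path, from $u$ to $u'$, and let $z\in B^A$ restrict to a homomorphism on $\aest_{|J_f}$. The atoms in the label of $f$ are true in $\aest_x$, so they are images of tuples of $\aest_{|J_f}$. They are therefore true in $\xest_y$ for every $y\in[\pi_z]$. It follows that $Y_{u'}\cap[\pi_z]\subseteq Y_u\cap[\pi_z]$. Hence, if $\pi_z$ forces $u$, then it forces $u'$. When $\Gamma$ is symmetric, the reverse arc gives the converse.
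\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:mono}]
\imply{1}{2} Let $\aest\not\to\cest$, and let $\pest$ be given by path duality. By parts (b) and (c) of Lemma~\ref{le:trace}, the program of part (c) accepts $\pest$. Since $\pest\to\aest$, it accepts $\aest$.

\imply{2}{3} Take as nodes $s$, $t$ and the IDB facts over $[n]$ that involve at most $j$ different elements; no other facts can be derived. Each instance of a rule gives an arc from the IDB fact in its body, or from $s$ if there is none, to its head. The arc is labelled by the remaining atoms of the body. Add arcs with empty labels from the goal facts to $t$.

\imply{3}{4} is immediate.

\imply{4}{1} Let $\aest\not\to\cest$. No section of $\aest$ maps to $\cest$, so the program for $n=|A|m$ accepts all of them. For large $m$, Lemma~\ref{le:lift} applies with $\eps/2$ and gives a $(j,k)$-trace. Now use Lemma~\ref{le:trace}(a).

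In the symmetric case, the construction for \imply{2}{3} gives a symmetric program once we add the reverses of the arcs that leave $s$ or enter $t$. This does not affect acceptance. For \imply{4}{2}, Lemma~\ref{le:lift} gives a reversible trace for every $\aest\not\to\cest$, and Lemma~\ref{le:trace}(c) applies.
\end{proof}

\section{Applications in Computational Complexity}

\subsection{Promise satisfiability}

We can now assemble the counterexample.

\begin{theorem}\label{the:main}
If $g>w/2$, then $\sat(g,w)$ and its search version are solvable in deterministic logarithmic space. If in addition $g\le w-2$, as for $\sat(3,5)$, then:
\begin{enumerate}
\item the template does not have bounded path duality;
\item no Datalog program solves the problem;
\item no polynomial-size family of monotone branching programs solves the problem.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta=(2g-w)/w>0$. For each clause write the inequality $\frac1w\sum_i\sigma_ix_{v_i}\ge\beta$, where $v_i$ is the variable of the $i$th literal and $\sigma_i=\pm1$ is its sign. An assignment with $g$ true literals in every clause gives a solution with values $\pm1$.

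Apply Theorem~\ref{the:lp} with $\gamma=\beta/2$. If the system is reported infeasible, the formula does not map to $\sest_{g,w}$. Otherwise we obtain a point $x$ such that every clause has a term with $\sigma_ix_{v_i}>0$. Making $v$ true exactly when $x_v>0$ satisfies the formula.

Statements (1) and (2) are Proposition~\ref{pro:width}, and (3) follows from (1) by Theorem~\ref{the:mono}.
\end{proof}

The condition $g>w/2$ cannot be relaxed unless $\mathrm{L}=\mathrm{NL}$. Indeed, for $g\le w/2$ we can reduce 2-SAT to $\sat(g,w)$ by writing the two literals of each clause $g$ and $w-g$ times.

\subsection{More problems in L}

The same algorithm applies whenever the basic linear programming relaxation can be rounded with some room for error. Let $\Delta(B)$ be the set of probability distributions on $B$, with the maximum norm.

We call $f:\Delta(B)\to C$ a \emph{stable rounding} for $(\best,\cest)$ if there is an $\eps>0$ with the following property. Let $R$ be a relation symbol, let $\mu$ be a distribution on $R^{\best}$ with marginals $\mu_1,\dots,\mu_r$, and let $x_i\in\Delta(B)$ be within $\eps$ of $\mu_i$ for each $i$. Then $(f(x_1),\dots,f(x_r))\in R^{\cest}$.

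\begin{corollary}
If $(\best,\cest)$ has a stable rounding, then $\pcsp(\best,\cest)$ and its search version are solvable in deterministic logarithmic space.
\end{corollary}

\begin{proof}
Given $\aest$, ask for a distribution $x_a$ on $B$ for each element $a$, and for a distribution on $R^{\best}$ for each tuple of $R^{\aest}$, whose marginals are the distributions $x_a$ of the entries of the tuple. Write each equation as two inequalities, and pad them with zero coefficients. The result is an $(r,Q)$-system, with $r$ and $Q$ depending only on $\best$. It is feasible if $\aest\to\best$.

Suppose that Theorem~\ref{the:lp} returns a point with all losses at most $\gamma$. Each of the vectors in it is within $O(\gamma)$ of a true distribution, where the constant depends only on $\best$. After we replace the vectors by such distributions, the marginal conditions hold up to $O(\gamma)$. So for small enough $\gamma$, the map $a\mapsto f(x_a)$ is a homomorphism to $\cest$. Only finitely many vectors can occur, so the replacement and $f$ can be read from a fixed table.
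\end{proof}

\subsection{Order and negation}

Linear Datalog defines every problem in NL once it is given both a successor relation and negated input atoms; see the discussion in~\cite{D05,Egri}. Our results show that the first of these is useless on its own, even for saving variables. A \emph{built-in predicate} is an arbitrary relation on $[n]$ that depends only on $n$.

\begin{corollary}
If a linear $(j,k)$-Datalog program with built-in predicates solves $\pcsp(\best,\cest)$, then so does one without them. The same holds for symmetric programs.
\end{corollary}

\begin{proof}
In the construction for \imply{2}{3} of Theorem~\ref{the:mono}, evaluate the built-in atoms and omit the arcs on which one of them is false. Then apply the theorem.
\end{proof}

Negation, in turn, can only help if it is used heavily.

\begin{corollary}
Let $\pcsp(\best,\cest)$ be solved by a polynomial-size family of branching programs, not necessarily monotone, and let $0<\eps<1$. Suppose that every structure on $[n]$ that does not map to $\cest$ has an accepting path with at most $n^{1-\eps}$ different negated atoms. Then $(\best,\cest)$ has bounded path duality.
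\end{corollary}

\begin{proof}
Let the programs have size at most $n^c$ for large $n$, and put $k=\lceil3c/\eps\rceil$. Fix $\aest\not\to\cest$ and a large $M$. Let $\Gamma$ be the program over $A\times[M]$, and put $n=|A|M$ and $m=\lfloor M^{\eps/2}\rfloor$. Then $\Gamma$ has size at most $m^k$.

Choose a set $U\subseteq A\times[M]$ by picking $m$ random elements from each $\{a\}\times[M]$. Call an atom \emph{relevant} if its elements lie in $U$ and its projection to $A$ is true in $\aest$. Delete every arc whose label contains an unnegated atom that is not relevant, or a negated atom that is relevant. Then erase the negated atoms from the remaining labels.

This leaves a monotone program $\Gamma'$ over $U$. If $\Gamma'$ accepts $\xest$, then $\Gamma$ accepts the structure on $A\times[M]$ formed by the relevant atoms of $\xest$. Hence $\Gamma'$ rejects every structure that maps to $\best$.

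For every section $\aest_x$, fix an accepting path of $\Gamma$ as in the hypothesis. Choose $U$ at random, and then a random $x$ whose graph lies in $U$. The unnegated atoms on the path of $x$ are all relevant. A negated atom on it whose projection is true in $\aest$ must contain an element outside the graph of $x$. Given $x$, that element lies in $U$ with probability at most $m/M$. So the path is destroyed with probability at most $n^{1-\eps}m/M$, which tends to $0$.

For some $U$, therefore, $\Gamma'$ accepts at least half of the sections. Lemmas~\ref{le:lift} and~\ref{le:trace}(a) give a structure of pathwidth at most $(k,k)$ that maps to $\aest$ and not to $\best$. The number $k$ does not depend on $\aest$.
\end{proof}

Finally, Lemma~\ref{le:lift} does not need a fixed template. Dalmau~\cite[Theorems 1 and 2]{D05} proved that a class $\mathcal C$ of finite structures is definable in his infinitary logic $M^{j,k}$ if and only if, whenever $\aest\in\mathcal C$ and $\best\notin\mathcal C$, some structure of pathwidth at most $(j,k)$ maps to $\aest$ but not to $\best$. We obtain a preservation theorem.

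\begin{corollary}\label{cor:pres}
Let $\mathcal C$ be a class of finite structures closed under homomorphisms. If, for some $j\le k$ and $\eps>0$, it is recognized by a family of monotone branching programs with $O(n^{j+1-\eps})$ nodes and $O(n^{k+1-\eps})$ arcs, then it is definable in $M^{j,k}$.
\end{corollary}

\begin{proof}
Let $\aest\in\mathcal C$ and $\best\notin\mathcal C$. Every section of $\aest$ is in $\mathcal C$, and no structure that maps to $\best$ is. Apply Lemmas~\ref{le:lift} and~\ref{le:trace}(a).
\end{proof}

\section{Open Problems}

Dalmau's conjecture remains open for ordinary templates. Theorem~\ref{the:main} shows that a proof would have to use the absence of a promise, and Theorem~\ref{the:mono} shows that a counterexample would have to use negation.

An intermediate question is whether Corollary~\ref{cor:pres} fails without monotonicity. Is there a class in NL that is closed under homomorphisms and is not definable in any $M^{j,k}$? Our algorithm does not provide one, because its answers on instances that violate the promise need not respect homomorphisms.

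We also do not know the exact complexity of $\sat(g,2g)$ for $g\ge2$, which lies between NL and P. More generally, it would be interesting to know whether linear Datalog and approximate linear programming, used in combination, account for all the promise problems in NL.

\end{document}
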